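\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\title{Covering the Solutions of Satisfiability Problems by Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every solution of a $K$-satisfiability problem solves some spanning
tree of its factor graph. We ask how many trees are needed to obtain
all the solutions. A simple random generator shows that
$(N+1)2^{N(1-(\gamma-o_K(1))/K)}$ trees suffice for every formula on
$N$ variables, with $\gamma\ge 2-2\ln 2>0.61$. No constant above $1$ is
possible. The same bound holds for converting a conjunctive normal form
to a disjunctive one, where the best explicit constant we know of was
$1/30$. For random formulas with large $K$ we determine the asymptotic
saving over $2^N$ and find a sharp change at the clustering threshold.
We also put the clusters of solutions in bijection with classes of
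satisfiable spanning trees.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
A natural way to study a hard constraint satisfaction problem is to
write it as a union of easy ones. The number of pieces then measures
how complicated its solution space is. In random $K$-satisfiability
($K$-SAT) this space is known to be intricate. For large $K$ it breaks
into exponentially many clusters at about $2^K\ln K/K$ clauses per
variable \cite{aco}, far below the satisfiability threshold
\cite{mpz,av}.

Ramezanpour and Moghimi-Araghi \cite{rm} proposed the spanning trees of
the factor graph as the easy pieces. They proved that the solutions of
a formula are exactly the solutions of its spanning trees, and they
searched for satisfiable trees with a variant of survey propagation.
They identified the huge number of trees as the main obstacle, and their
data could not decide whether the trees detect clustering. Their
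correspondence gives one tree per solution, so up to $2^N$ trees for $N$
variables.

Here we study the least number $\tau$ of spanning trees that together
give all the solutions. We will see that its worst case equals the worst
blow-up in converting a conjunctive normal form (CNF) to a disjunctive
normal form (DNF). Miltersen, Radhakrishnan and Wegener \cite{mrw}
determined the order of that blow-up, which is $2^{N-\Theta(N/K)}$ for
clauses of length $K$. Parity constraints require $2^{N(1-1/K)}$ terms.
The best explicit upper bound we know of is $O(2^{N(1-1/(30K))})$, due to
Impagliazzo, Matthews and Paturi \cite{imp}, whose terms are also
disjoint. Both upper bounds rest on the switching lemma \cite{has}.

Our main result raises the constant $1/30$ to $\gamma-o_K(1)$, with
$\gamma>0.61$. For large $K$ this exceeds $1/2$, the most that the
switching lemma calculation could give even with an ideal constant in
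that lemma. We also get a constant above $1/2$ for every $K\ge3$, and
$O(1.755^N)$ trees for $K=3$. The trees come from a polynomial-time
random generator. It extends the algorithm of Paturi, Pudl\'ak and Zane
\cite{ppz} by a third value, which leaves a variable free and is used
more often as the run proceeds. For random formulas with large $K$ we
obtain matching asymptotic bounds, and we show that $\tau$ does detect
the clustering threshold.

In section \ref{s2} we fix the definitions and refine the
correspondence to a bijection for clusters. Section \ref{s3} describes
the generator and proves the main result. Section \ref{s4} treats random
formulas, and section \ref{s5} says what remains open.

\section{From clusters of solutions to classes of spanning trees}\label{s2}
Let $F$ be a conjunction of $M$ nonempty clauses on $N$ variables. The
variables within a clause are distinct, and a clause may be repeated. We
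call $F$ a $K$-CNF if no clause has more than $K$ literals. Its factor
graph joins each clause to its variables. A set $H$ of edges defines a
new formula, in which each clause keeps only its literals on $H$; an
empty clause is false. We write $\Sol(H)$ for the solutions of this
formula. Clearly $\Sol(H)$ grows with $H$ and consists of solutions of
$F$.

If the factor graph is disconnected, a spanning tree means a spanning
tree of each component. Let $Z$ be the number of solutions of $F$. Let
$\tau(F)$ be the least number of spanning trees $T$ whose sets $\Sol(T)$
cover all of them. Two assignments are adjacent if they differ in one
variable, and a \emph{cluster} is a connected component of the set of
solutions.

An \emph{implicant} is a string $\xi\in\{0,1,*\}^N$ under which every
clause has a true literal; the literals of a starred variable do not
count as true. Its \emph{completions}, obtained by filling in the stars,
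are solutions. The least number $D(F)$ of implicants whose completions
cover all solutions is the minimum size of a DNF for $F$. A
\emph{witness set} of $\xi$ consists of one edge with a true literal at
each clause.

\medskip\noindent\textbf{Lemma 1.} \textit{(i) If $H$ is a satisfiable
forest, then $\Sol(H)$ is connected. (ii) From any implicant one can
compute in polynomial time a spanning tree satisfied by all its
completions. Hence $\tau(F)\le D(F)$. (iii) Repeating each clause of $F$
$N$ times gives a formula with $\tau=D(F)$.}

\medskip
Statement (i) is folklore and was used in \cite{rm}. We argue by
induction on the number of clauses. With no clause the claim is clear.
Otherwise the forest has a leaf. If the leaf is a clause, it fixes its
variable. If the leaf is a variable, then in any solution we may give it
the value that satisfies its only clause, by at most one flip. In both
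cases, substituting this value leaves a forest formula with fewer
clauses, whose solutions are connected.

For (ii), a witness set has degree one at every clause. It is therefore
a forest, and we extend it to a spanning tree.

For (iii), let $T$ be a satisfiable spanning tree of the repeated
formula. Every clause has degree at least one in $T$, and
$\sum_a(\deg_T a-1)\le N-1$, the sum being over clauses. So among the
$N$ copies of each clause, one has degree one. The literals kept by
these copies define an implicant of $F$ whose completions include
$\Sol(T)$. Thus $\tau\ge D(F)$, and (ii) gives equality. $\square$

The largest values of $\tau$ and $D$ over all $K$-CNFs on $N$ variables
therefore coincide. For a lower bound, split the variables into blocks
of size $K$ and impose even parity on each block with $2^{K-1}$ clauses.
All solutions are isolated, so by (i) a tree has at most one of them,
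and
\begin{equation}\label{parity}
\tau=D=2^{N(1-1/K)}.
\end{equation}

By (i), each satisfiable tree points to one cluster. We can say exactly
when two trees point to the same one. In the spirit of the null edges of
\cite{rm}, call the passage from a spanning tree $T$ to a spanning tree
$T-e+f$ a \emph{null exchange} if $T-e$ is satisfiable. Two satisfiable
spanning trees are in the same \emph{class} if a sequence of null
exchanges joins them.

\medskip\noindent\textbf{Theorem 1.} \textit{For every formula, sending
$T$ to the cluster that contains $\Sol(T)$ gives a bijection from the
classes of satisfiable spanning trees to the clusters.}

\medskip
The two trees of a null exchange share the solutions of $T-e$, so the
map is constant on classes. It is onto by Lemma 1(ii).

To prove that it is injective, fix a solution $x$ and a witness set $X$
of $x$. Let $T\ne T'$ be spanning trees containing $X$, and take
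$f\in T'\setminus T$. The cycle in $T+f$ has an edge $e\notin T'$. As
$X\subseteq T-e$, the move to $T-e+f$ is a null exchange, and it brings
us closer to $T'$. So all trees containing $X$ lie in one class.

Next let $X'$ be a witness set of $x$ that differs from $X$ at a single
clause. Only one clause has degree two in $X\cup X'$, whereas a cycle
needs two such clauses. Hence some spanning tree contains both sets.
Changing the witness one clause at a time, we find that all trees
satisfied by $x$ lie in one class. Finally, two adjacent solutions are
the completions of an implicant with one star, so they satisfy a common
tree. All trees pointing to a cluster thus lie in one class. $\square$

The restriction to null exchanges is necessary. The formula
$(x_1\vee\overline x_2)\wedge(\overline x_1\vee x_2)$ has two clusters,
but its four spanning trees are satisfiable and pairwise one exchange
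apart.

\section{Generating a small cover by spanning trees}\label{s3}
The generator depends on a \emph{schedule} $w:[0,1)\to[1/2,1)$. Each
variable $i$ draws an independent uniform time $t_i\in[0,1)$, and the
variables are processed in order of time. At its turn, $i$ is
\emph{forced} if it belongs to a clause whose other variables have all
been processed without producing a true literal. It then takes the value
that satisfies the first such clause. Otherwise it takes the values
$0$, $1$, $*$ with probabilities
\begin{equation}
1-w(t_i),\qquad 1-w(t_i),\qquad 2w(t_i)-1 .
\end{equation}
If the result is an implicant, we return it together with the tree of
Lemma 1(ii). Otherwise the run fails. For $w\equiv1/2$ this is the
algorithm of \cite{ppz}.

For $v\in[0,1)$ let $W(v)$ be the unique root in $[1/2,1)$ of
\begin{equation}\label{W}
W=(1-W)^{1-v},
\end{equation}
and put
\begin{equation}\label{gamma}
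g(v)=\log_2(2W(v)),\qquad \gamma=\int_0^1 g(v)\,\frac{dv}{v}.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{For every $K\ge3$ there are
a schedule and a number $s_K$ with the following property. For every
$K$-CNF $F$ and every solution $x$, with probability at least
$2^{-(1-s_K)N}$ the generator returns an implicant that has $x$ as a
completion, and hence a spanning tree satisfied by $x$. Consequently}
\begin{equation}\label{main}
\tau(F)\le D(F)\le (N+1)\,2^{(1-s_K)N}.
\end{equation}
\textit{Moreover:}

\textit{(i) $2^{1-s_K}\le c_K<2^{1-1/(2K)}$, where $c_K=1+1/r$ and $r>1$
solves $r^K=r+1$;}

\textit{(ii) $s_K\ge\gamma/K-O(K^{-2})$, and $\gamma\ge2-2\ln2>0.61$.}

\medskip
By Eq.~(\ref{parity}) we must have $s_K\le1/K$. Simpson's rule, applied
by hand, gives $\gamma\approx0.64$, but we rely only on the stated bound.
For $K=3,4,5$ we have $c_K\approx1.7549,\ 1.8192,\ 1.8567$, against the
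lower bounds $1.5874,\ 1.6818,\ 1.7411$. For $K=3$ the bound of
\cite{imp} has base $1.985$, and branching on one clause at a time
\cite{ms} gives $1.840$. For $K=2$ the base $3^{1/3}$ follows from work
of Talebanfard \cite{tal}, who asked about extending the method of
\cite{ppz} to prime implicants.

To compare with the switching lemma, suppose it bounds by $(CpK)^t$ the
probability of decision tree depth at least $t$ when a fraction $p$ of
the variables is left unset. The calculation of \cite{imp} then yields
the saving $s_K=p$ for $p<1/(2CK)$. Parity on $K$ variables forces
$C\ge1$, so this route stops at $1/(2K)$.

We turn to the proof. Equation (\ref{main}) follows from the bound
$P=2^{-(1-s_K)N}$ on the probability. After $\lceil N/P\rceil$
independent runs the expected number of uncovered solutions is at most
$2^Ne^{-N}<1$. We prove (i) and (ii) with different schedules, and for
each $K$ we keep the better one.

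Fix a solution $x$. Call a set $S$ of variables \emph{admissible} if the
string $x^S$, obtained from $x$ by starring $S$, is an implicant. Subsets
of admissible sets are admissible. A variable $i\notin S$ is \emph{open}
if $S+i$ is admissible, and \emph{blocked} otherwise. Thus $i$ is blocked
exactly when it carries the only true literal of some clause under $x^S$.
Let $B(S)$ be the set of blocked variables.

\subsection{A constant schedule}
Take $w=r/(r+1)$. An unforced variable then takes each of $0$ and $1$
with probability $r^{-K}$, and $*$ with probability $(r-1)r^{-K}$.

Let $S$ be admissible, and fix the order of the variables. As long as
the run agrees with $x^S$, a forced variable takes its value in $x^S$,
because nothing else can satisfy the forcing clause. So the output is
$x^S$ with probability $(r-1)^{|S|}r^{-K(N-f)}$, where $f$ is the number
of variables forced along this run. A variable of $B(S)$ is forced if it
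comes last in a clause where it carries the only true literal. This has
probability at least $1/K$. As in \cite{ppz}, Jensen's inequality gives
\begin{equation}\label{one}
\Pr[\text{output }x^S]\ge(r-1)^{|S|}\,r^{|B(S)|-KN}.
\end{equation}

Now let $Q$ be any set of variables, and let $S$ be a maximal admissible
subset of $Q$. Then $S\subseteq Q\subseteq S\cup B(S)$. These intervals
cover all sets $Q$, and therefore
\begin{equation}\label{interval}
r^N=\sum_Q(r-1)^{|Q|}\le\sum_{S\ \mathrm{admissible}}(r-1)^{|S|}\,r^{|B(S)|}.
\end{equation}
This is an analogue, for implicants, of an identity that Maneva, Mossel
and Wainwright \cite{mmw} found for the partial assignments behind survey
propagation. Summing Eq.~(\ref{one}) over $S$, we see that $x$ is covered
with probability at least $r^{-(K-1)N}=c_K^{-N}$.

It remains to bound $c_K$. From $r^K=r+1\ge2\sqrt r$ we get
$\ln r\ge\ell:=\ln2/(K-\frac12)$. Hence
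\[
c_K\le 2e^{-\ell/2}\cosh(\ell/2)\le
2\exp\left[-\frac\ell2\left(1-\frac\ell4\right)\right]<2^{1-1/(2K)},
\]
where the last step uses $\ell/4<1/(2K)$. This proves (i).

\subsection{An increasing schedule}
A star doubles the number of solutions covered, but it ruins the run if
it falls on a blocked variable. Late in the run, most blocked variables
are recognized because they are forced. Stars are then safer, and we
should use more of them.

Take any schedule. Call the run \emph{faithful} as long as each processed
variable $i$ has received $x_i$ or $*$, and the current set $S$ of starred
variables is admissible. A run that stays faithful to the end covers $x$.
During a faithful run, a forced variable is blocked and receives $x_i$.
The step that processes $i$ therefore keeps the run faithful with
probability
\[
\pi_i=\begin{cases}
w(t_i)&\text{if $i$ is open},\\
1&\text{if $i$ is blocked and forced},\\
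1-w(t_i)&\text{if $i$ is blocked and not forced}.
\end{cases}
\]

Condition each step on being faithful. The resulting process can be
described as follows. Each variable draws its uniform time, and is
independently \emph{marked} with probability $a(t_i)=2-1/w(t_i)$. At its
turn it is starred if it is marked and open. Otherwise it receives $x_i$.
Writing $\mathbb E^*$ for expectation in this process, we have
\begin{equation}\label{jensen}
\Pr[\text{the run stays faithful}]=\mathbb E^*\prod_i\pi_i
\ge\exp\Big(\sum_i\mathbb E^*\ln\pi_i\Big).
\end{equation}

Fix $i$ and condition on $t_i=t$. Condition also on the set $R$ of marked
variables with times before $t$, and on their times. These data determine
the set $S$ at time $t$, since unmarked variables never change $S$. In
particular they determine whether $i$ is open. If $i$ is blocked, choose
the first clause in which it carries the only true literal under $x^S$.
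This choice also depends only on the conditioned data.

The variables of that clause which lie in $R$ have been processed. Its
remaining variables, other than $i$, have been processed independently,
each with conditional probability
\begin{equation}
z(t)=\frac{t-A(t)}{1-A(t)},\qquad A(t)=\int_0^t a(t')\,dt'.
\end{equation}
If all of them have been processed, then $i$ is forced. So a blocked
variable is forced with conditional probability at least $z(t)^{K-1}$.
Whether $i$ is open or blocked, we obtain
\begin{equation}\label{min}
\mathbb E^*[\ln\pi_i\mid t_i=t]\ge
\min\left\{\ln w(t),\ \left(1-z(t)^{K-1}\right)\ln(1-w(t))\right\}.
\end{equation}
Equation (\ref{W}) is the condition that balances these two terms.

We need the bounds
\begin{equation}\label{gb}
1-\sqrt{1-v}\le g(v)\le v .
\end{equation}
The upper one follows from $W=(1-W)^{1-v}\le2^{-(1-v)}$. For the lower
one, the function $\ln W\,\ln(1-W)$ is largest at $W=1/2$. Indeed, it is
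symmetric about $1/2$. On $(0,1/2)$ its derivative has the sign of
$(1-W)\ln(1-W)-W\ln W$, which is concave there and vanishes at both ends.
Thus Eq.~(\ref{W}) gives
\[
(\log_2W)^2=(1-v)\log_2W\,\log_2(1-W)\le1-v,
\]
as required. It follows that
\[
\gamma\ge\int_0^1\left(1-\sqrt{1-v}\right)\frac{dv}{v}=2-2\ln2 .
\]

Now choose
\begin{equation}
z_0(t)=\max\left\{0,\frac{t-2/K}{1-2/K}\right\},\qquad
w(t)=W\!\left(z_0(t)^{K-1}\right).
\end{equation}
With $v=z_0(t)^{K-1}$ we have $a(t)=2(1-2^{-g(v)})\le2g(v)\le2v$. Hence
$A(t)\le2/K$, and so $z(t)\ge z_0(t)$. By Eq.~(\ref{W}), the minimum in
Eq.~(\ref{min}) is then $\ln w(t)$. Equation (\ref{jensen}) shows that $x$
is covered with probability at least $2^{-(1-s)N}$, where
\begin{align*}
s=\int_0^1g\!\left(z_0(t)^{K-1}\right)dt
&=\frac{K-2}{K(K-1)}\int_0^1g(v)\,v^{1/(K-1)}\,\frac{dv}{v}\\
&\ge\frac{K-2}{K(K-1)}\left(\gamma-\frac1{K-1}\right).
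\end{align*}
The last step uses $v^{1/(K-1)}\ge1+\ln v/(K-1)$ and $g(v)\le v$. This
proves (ii) and completes the proof of Theorem 2. $\square$

\subsection{Clauses of arbitrary length}
The same constant appears when we limit the number of clauses instead of
their length, which is the setting of \cite{mrw}.

\medskip\noindent\textbf{Corollary.} \textit{Every formula with
$M\le\alpha N$ clauses satisfies}
\[
\tau\le D\le(N+1)\,2^{N(1-(\gamma-o(1))/\log_2\alpha)},
\]
\textit{where $o(1)\to0$ as $\alpha\to\infty$. No constant larger than $1$
can replace $\gamma$.}

\medskip
We use Schuler's branching \cite{sch}, as in \cite{imp}. While some
clause has more than $K$ literals, either cut it to its first $K$
literals, or set those literals to false and simplify. Together the two
branches have exactly the solutions of the current formula. A path makes
at most $M$ cuts. So at most $\binom{M+f}{f}$ leaves are reached with $f$
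steps of the second kind, and each of them has $N-fK$ variables. With
$c=2^{1-s_K}$, Theorem 2 gives
\[
D\le(N+1)c^N\sum_{f\ge0}\binom{M+f}{f}c^{-fK}
=(N+1)c^N\left(1-c^{-K}\right)^{-M-1}.
\]
Take $K=\lceil\log_2\alpha+2\log_2\log_2\alpha\rceil$. Since
$c^{-K}\le2^{1-K}$, the last factor is $2^{O(N/\log^2\alpha)}$, and the
bound follows. The parity formulas of Eq.~(\ref{parity}) have
$\alpha=2^{K-1}/K$, which proves the final claim. $\square$

\section{Spanning trees needed by a random problem}\label{s4}
Now let $F$ consist of $\lceil\alpha N\rceil$ independent uniform clauses
of length $K$, each literal being negated with probability $1/2$. We fix
$K$ and $\alpha$ with $1\le\alpha\le2^K\ln2-K$. An event holds with high
probability (w.h.p.) if its probability tends to one as $N\to\infty$.
Define
\begin{equation}
\rho=\alpha2^{-K},\qquad
\sigma=\max\left\{0,\left(\frac{\ln K}{K\rho}\right)^{1/(K-1)}-1\right\}.
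\end{equation}
Since $\alpha\ge1$, we have $\sigma<1$. The ratio $Z/\tau$ is the number
of solutions per tree in an optimal cover.

\medskip\noindent\textbf{Theorem 3.} \textit{For every $\epsilon\in(0,1)$
there is $K_0$ such that, for all $K\ge K_0$ and all $\alpha$ in the above
range, w.h.p.}
\begin{equation}\label{rand}
(1-\epsilon)\sigma-\frac\epsilon K\le\frac1N\log_2\frac Z\tau\le
\min\left\{2\sigma,\ (1+\epsilon)\sigma+\frac{32}{\epsilon K}\right\}+\frac\epsilon K .
\end{equation}
\textit{The same bounds hold with $D$ in place of $\tau$.}

\medskip
We use one external result, due to Achlioptas, Coja-Oghlan and
Ricci-Tersenghi \cite{acr} and stated in this form in Sec.~5 of
\cite{cp}. For $K\ge4$ and $\alpha\le2^K\ln2-K$, w.h.p.
\[
N^{-1}\ln Z\ge\ln2+\alpha\ln(1-2^{-K})-0.99K\alpha4^{-K}.
\]
Put $Z_0=2^Ne^{-\rho N}$. Together with Markov's inequality, this gives
w.h.p.
\begin{equation}\label{Z}
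Z_0\,e^{-(K+1)2^{-K}N}\le Z\le NZ_0 .
\end{equation}

Before the proof we draw two consequences.

First, $K\sigma\ge\ln(\ln K/(K\rho))$, so $\rho/\ln2+\sigma\ge\ln\ln K/K$.
The error terms in Eqs.~(\ref{rand}) and (\ref{Z}) are therefore
negligible. Uniformly in $\alpha$, w.h.p.
\begin{equation}
1-\frac{\log_2\tau}{N}=(1+o_K(1))\left(\frac{\rho}{\ln2}+\sigma\right).
\end{equation}
For $\alpha=2^{bK}$ with $0<b<1$, this means
$\tau=2^{(2-2^{1-b}+o_K(1))N}$. The largest value over all densities is
$2^{N(1-(1+o_K(1))\ln\ln K/K)}$, and it is attained at $\alpha=2^K/K$.

Second, let $\alpha=\kappa\,2^K\ln K/K$ with $\kappa>0$ fixed. Then w.h.p.
\begin{equation}
\frac KN\log_2\frac Z\tau\quad
\begin{cases}
\text{lies in }\left[\ln\frac1\kappa-o_K(1),\ 2\ln\frac1\kappa+o_K(1)\right]&\text{if }\kappa<1,\\[2pt]
\text{is }o_K(1)&\text{if }\kappa\ge1 .
\end{cases}
\end{equation}
The change occurs at $\kappa=1$. To leading order this is the density
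above which the solution space was proved to shatter \cite{aco}. By
Theorem 1, the satisfiable trees fall into exponentially many classes
throughout the shattered phase.

The proof of Theorem 3 adapts the first moment and greedy arguments used
for independent sets in random graphs \cite{gm}. It is convenient to let
the number of clauses be Poisson with mean $\alpha N$. The multiplicities
of the possible clauses are then independent Poisson variables. The total
equals $\lceil\alpha N\rceil$ with probability of order $N^{-1/2}$. So an
event of probability $O(1/N)$ in this model has probability $o(1)$ in the
original one. Below, $K$ is large in terms of $\epsilon$, and $O(\cdot)$
refers to $N\to\infty$.

Fix a string in $\{0,1,*\}^N$ with $u$ stars. The number of clauses with
no true literal is Poisson with some mean $\Lambda_u$, and
$\Lambda_0=\rho N$. The increment $h_u=\Lambda_{u+1}-\Lambda_u$ is the
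mean number of clauses in which a given unstarred variable carries the
only true literal. It equals $K\rho\,\mathbb E\,2^J$, where $J$ counts
the stars among $K-1$ variables drawn without replacement from the other
$N-1$. Thus $h_u$ increases with $u$, and
\begin{equation}\label{h}
h_u=h(u/N)+O(1/N),\qquad \Lambda_u-\Lambda_0=u\,\phi(u/N)+O(1),
\end{equation}
where
\[
h(y)=K\rho(1+y)^{K-1},\qquad \phi(y)=\int_0^1h(ty)\,dt .
\]
Note that $h(\sigma)\ge\ln K$, with equality if $\sigma>0$.

\subsection{Most solutions lie only in trees with few solutions}
Let $y_0$ be the minimum in Eq.~(\ref{rand}). We claim that
$\phi(y_0)\ge\ln K$. By convexity, $\phi(2\sigma)\ge h(\sigma)\ge\ln K$.
For the other term put $\delta=\epsilon\sigma+32/(\epsilon K)$. Averaging
$h$ over $[0,\sigma+\delta]$ and keeping only the last stretch, of length
$\delta/2$, gives
\[
\phi(\sigma+\delta)\ge\frac\epsilon4\,h\!\left(\sigma+\frac\delta2\right)
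\ge\frac\epsilon4\left(1+\frac\delta4\right)^{K-1}\ln K\ge\ln K .
\]

Set $\zeta=y_0+\epsilon/(2K)$. We may assume $\zeta<1$, since
$Z/\tau\le2^N$. As $h$ is increasing, for $y\le1$ we have
\[
\phi'(y)\ge\frac{K-1}{2}\int_0^1t\,h(ty)\,dt\ge\frac K8\,\phi(y).
\]
Hence $\phi(y)\ge(1+\epsilon/16)\ln K$ for all $y\ge\zeta$.

For a satisfiable spanning tree $T$, let $U$ be the set of variables that
are not constant on $\Sol(T)$, and let $u=|U|$. Then $|\Sol(T)|\le2^u$.
Take $x\in\Sol(T)$ and a clause of $F$ with no true literal under $x^U$.
Its literals outside $U$ are false throughout $\Sol(T)$. So it must have
at least two edges of $T$ going into $U$: with a single one, that
variable would be constant. Since $T$ is a forest, there are at most $u$
such clauses.

Call a solution \emph{wide} if it satisfies a tree with $u\ge\zeta N$. By
what we just showed, the expected number of wide solutions is at most
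\[
Z_0\sum_{u\ge\zeta N}\binom Nu
\Pr\left[\mathrm{Poisson}(\Lambda_u-\Lambda_0)\le u\right].
\]
We use $\binom Nu\le(2eK/\epsilon)^u$, valid because
$u\ge\epsilon N/(2K)$, and
$\Pr[\mathrm{Poisson}(\mu)\le u]\le\theta^{-u}e^{-(1-\theta)\mu}$ with
$\theta=\epsilon/64$. Since $(1-\theta)(1+\epsilon/16)\ge1+\epsilon/32$,
each term of the sum is at most
\[
O(1)\left(128\,e\,\epsilon^{-2}K^{-\epsilon/32}\right)^u
\le O(1)\,e^{-2u/\epsilon}\le O(1)\,e^{-N/K}.
\]
So, with probability $1-O(1/N)$, at most $N^3Z_0e^{-N/K}$ solutions are
wide. By Eq.~(\ref{Z}) this is w.h.p.\ less than $Z/2$. Every other
solution lies only in trees with at most $2^{\zeta N}$ solutions. Hence
$D\ge\tau\ge Z\,2^{-\zeta N-1}$, which proves the upper bound in
Eq.~(\ref{rand}).

\subsection{Almost all solutions lie in many large implicants}
Put $\eta=\epsilon/3$ and $y_1=(1-\eta)\sigma-\eta/K$. If $y_1\le0$, the
lower bound follows from $\tau\le D\le Z$. Otherwise $h(\sigma)=\ln K$,
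and we set $d=\lfloor y_1N\rfloor$. Since
\[
\frac{1+y_1}{1+\sigma}\le1-\frac{\eta(1+K\sigma)}{2K},
\]
Eq.~(\ref{h}) gives, for large $N$ and all $j<d$,
\[
h_j\le L:=e^{-\eta(1+K\sigma)/4}\ln K .
\]
There are two cases.

(a) If $K\sigma\le K^{\eta/16}$, then $L\le(1-\eta/8)\ln K$ gives
$\sigma e^L\le K^{-\eta/16}$.

(b) If $K\sigma>K^{\eta/16}$, then $L\le e^{-\eta K^{\eta/16}/4}\ln K$,
which tends to zero as $K$ grows.

In both cases
\begin{equation}\label{small}
\sigma(e^L-1)\le\eta^2/2 .
\end{equation}

Fix $x$ and condition on its being a solution. Start from
$S_0=\emptyset$, and form $S_{j+1}$ by adding to $S_j$ a uniformly chosen
open variable. Let $n_j$ be the number of open variables for $S_j$, and
let $p_j=e^{-h_j}$. Call this greedy run \emph{good} if
\begin{equation}\label{good}
n_j\ge(1-\eta)(N-j)p_j\qquad\text{for all }j<d .
\end{equation}

Group the clauses by the set $Q$ of variables that carry their true
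literals under $x$. Different groups are independent. A variable
$i\notin S_j$ is open exactly when no clause has
$i\in Q\subseteq S_j+i$. So initially each variable is open independently
with probability $p_0$. When $i'$ is added to $S_j$, another open
variable $i$ stays open unless some clause has
$\{i,i'\}\subseteq Q\subseteq S_j+i+i'$. These groups have not been
examined before, and they are disjoint for different $i$. Hence the open
variables survive independently, each with probability $p_{j+1}/p_j$.

Keep the chosen variables in the population as well, and thin them with
the same probabilities. After $j$ steps the population then has size
$Y_j\sim\mathrm{Binomial}(N,p_j)$, and $n_j\ge Y_j-j$. If
$Y_j\ge(1-\eta^2/2)Np_j$, then $N-j\ge\eta N$ and Eq.~(\ref{small}) give
\[
Y_j-j-(1-\eta)(N-j)p_j\ge\tfrac12\eta^2Np_j-d(1-p_j)\ge0 .
\]
It remains to bound the probability that $Y_j<(1-\eta^2/2)Np_j$. In case
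(a), Chernoff's inequality gives $\exp(-\eta^4Np_j/8)\le e^{-2d}$,
because $Np_j\ge K^{\eta/16}d$. In case (b), this event requires
$N-Y_j>\eta^2N/2$, so its probability is at most
$2^NL^{\eta^2N/2}\le e^{-2d}$. Thus the run is good with probability at
least $1-Ne^{-2d}$.

Call a solution \emph{regular} if, given $F$, its greedy run is good with
probability at least $1/2$. By Markov's inequality, the expected number
of irregular solutions is at most $2NZ_0e^{-2d}$.

Every ordering of an admissible set of size $d$ is a possible greedy run.
The number of such orderings is therefore the mean of $\prod_{j<d}n_j$
over runs, where a run that gets stuck contributes zero. By
Eq.~(\ref{good}), a regular solution is a completion of at least
\[
\tfrac12(1-\eta)^d\binom Nd e^{\Lambda_0-\Lambda_d}
\]
implicants with $d$ stars. The expected total number of such implicants
is $\binom Nd2^{N-d}e^{-\Lambda_d}$.

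With probability at least $1-2/N$, neither this total nor the number of
irregular solutions exceeds $N$ times the stated expectation. A uniformly
chosen implicant with $d$ stars then covers any given regular solution
with probability at least $q=(2-2\eta)^d/(2NZ_0)$. As in section
\ref{s3}, at most $2N/q$ of them cover all regular solutions. Adding the
irregular solutions one by one, we get
\[
\tau\le D\le6N^2Z_0\,(2-2\eta)^{-d}.
\]
Finally, $\log_2(2-2\eta)\ge1-2\eta$ and Eq.~(\ref{Z}) give w.h.p.
\[
\frac1N\log_2\frac Z\tau\ge\frac1N\log_2\frac ZD
\ge(1-2\eta)y_1-2(K+1)2^{-K}-o(1)
\ge(1-\epsilon)\sigma-\frac\epsilon K .
\]
This completes the proof of Theorem 3. $\square$

\section{Conclusion}\label{s5}
The correspondence between solutions and spanning trees needs only a
small family of trees. For every $K$-CNF and large $K$, a family of
$(N+1)2^{N(1-0.61/K)}$ trees is enough. It can be drawn at random without
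knowing any solution, and the same construction improves the bound for
converting a CNF to a DNF. The correspondence is also exact at the level
of clusters. For random formulas, the number of solutions per tree in an
optimal cover changes sharply at the clustering threshold.

We have not found the optimal constant in the worst case. It lies between
$\gamma$ and $1$, and we know no family of formulas that needs more trees
than parity for large $K$. Theorems 1 and 2 cover $K=3$, but Theorem 3 is
asymptotic in $K$ and does not explain the 3-SAT data of \cite{rm}. Our
generator is designed to reach every solution, and its guarantee is
exponentially small. A rigorous analysis of the survey propagation
heuristic of \cite{rm}, which looks for just one cluster, remains open.

\end{document}
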